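\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{coro}[dfn]{Corollary}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Proj}{Proj}
\newenvironment{pf}{\noindent{\em Proof.}}{\hfill$\square$\medskip}

\title{{\Large Equivariant compactifications of $\bG_a^3$\\ with terminal singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we classify the equivariant compactifications of $\bG_a^3$ with irreducible boundary and {\em terminal} singularities. Hassett and Tschinkel (\cite{HT}, Theorem 6.1) showed that the smooth ones are $\bP^3$ and the quadric $Q_3$. The smooth theory has since been extended to higher dimension (\cite{FH}, \cite{FM}) and to higher Picard rank (\cite{HM}, \cite{Na}); see \cite{AZ} for a survey. Singular surfaces with irreducible boundary were classified by Mondal \cite{Mo}.

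For threefolds, however, the minimal model program does not preserve smoothness. Applied to a smooth projective $\bG_a^3$-variety, it ends either with a fibration or with a terminal $\bG_a^3$-variety whose boundary is irreducible. To our knowledge, the latter have not been classified.

We prove that they form fifteen families (Theorem \ref{theo:main}). These are the five spaces
$$
\bP^3,\quad \bP(1,1,1,2),\quad \bP(1,1,2,3),\quad \bP(1,2,3,5),\quad \bP(1,3,4,5),
$$
eight families of weighted hypersurfaces $tw=f(y_1,y_2,y_3)$, and two families $t^2w=\Phi(t,y_1,y_2,y_3)$. We also write down all $\bG_a^3$-structures on them (Theorem \ref{theo:structures}). Only three of the families have a unique structure, and moduli occur already on $\bP(1,1,2,3)$. Copies of $\bA^3$ in quasi-smooth Fano hypersurfaces were studied by Kim, Kishimoto and Won \cite{KKW}. Here we assume neither that the variety is a hypersurface nor that it is quasi-smooth.

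Like Mondal, we study the order of pole along the boundary through its first key polynomial. We estimate degrees by the differentiation argument of Shestakov--Umirbaev and V\'en\'ereau (\cite{SU}, \cite{Ve}), and compare the result with the orbifold Riemann--Roch formula. We quote two numerical results on Fano threefolds, due to Prokhorov \cite{Pr} and to Liu and Liu \cite{LL}, whose proofs use a computer. Our own computations can be checked by hand.

In section 2 we construct coordinates adapted to the boundary. In section 3 we collect the consequences of Riemann--Roch. In section 4 we show that the variety is a weighted projective space or a hypersurface. In section 5 we determine which hypersurfaces are terminal. Section 6 contains the classification.

\section{Generalities}

We work over $\bC$ and put $G=\bG_a^3$. A $G$-variety is a variety with a $G$-action having a dense orbit with trivial stabilizer. We identify this orbit with $G$ and call its complement the boundary. Two $G$-structures are equivalent if they differ by an isomorphism of varieties and an automorphism of $G$. Throughout, $X$ is a normal projective $G$-variety with irreducible boundary $D$. We write $x_1,x_2,x_3$ for linear coordinates on $G$, and $\p_i=\p/\p x_i$.

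\subsection{The degree}

The class group of $X$ is freely generated by $D$ (cf.\ \cite{HT}, Theorem 2.5). Hence $X$ is $\bQ$-factorial and $D$ is ample. For $h\in\bC[G]$, let $\deg h$ be the order of its pole along $D$. It is positive unless $h$ is constant. Put
$$
V_m=\{h:\deg h\le m\},\quad R=\bigoplus_m V_mt^m,\quad \bar R=R/(t),\quad \rho_m=\dim\bar R_m .
$$
Then $X=\Proj R$, each $V_m$ is $G$-stable, and $\bar R$ is a domain. The class $\bar h\in\bar R_{\deg h}$ is the {\em leading form} of $h$. Dependence of leading forms will always mean algebraic dependence. Two dependent leading forms satisfy a binomial relation, since a quotient of suitable powers has degree zero and is algebraic over $\bC$.

Let $q$ be the order of the pole of $\omega=dx_1\wedge dx_2\wedge dx_3$ along $D$, so that $-K_X=qD$. Let $s$ be an equation of $D$ at its generic point. The degree of a differential form $\eta$ is the least $m$ such that $s^m\eta$ has at most a logarithmic pole there. Thus $\deg\omega=q-1$.

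\begin{lem}\label{lem:forms}
\begin{enumerate}
\item For nonconstant polynomials $h_i$ we have
$$\deg(dh_1\wedge\dots\wedge dh_p)\le\textstyle\sum\deg h_i,$$
with equality if and only if the $\bar h_i$ are independent.
\item $\deg x_i\le\deg(dx_i\wedge dx_{i'})\le q-1$ for $i\ne i'$.
\item $\deg x_3+\deg(dx_1\wedge dx_2)\le\max(\deg x_1,\deg x_2)+q-1$.
\end{enumerate}
\end{lem}

\begin{pf}
Modulo $s$, the form $dh/h$ is the logarithmic differential of $\bar h\in\bC(D)[s^{\pm1}]$. This gives (1). Contraction with a vector field tangent to $D$ does not raise degrees. Contracting with the $\p_i$ gives (2). For (3), contract $\omega$ with the local vector field $s\,\p/\p s$, which preserves the degree of every nonconstant polynomial, and use (2).
\end{pf}

\subsection{Adapted coordinates}

\begin{lem}\label{lem:adapted}
There are linear coordinates $x_i$ and polynomials
$$
y_1=x_1,\qquad y_2\in x_2+\bC[x_1],\qquad y_3\in x_3+\bC[x_1,x_2],
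$$
of degrees $a_1\le a_2\le a_3$, such that every polynomial outside $\bC[y_1,\dots,y_{i-1}]$ has degree at least $a_i$.
\end{lem}

\begin{pf}
Suppose $B=\bC[x_1,\dots,x_{i-1}]$ has been constructed, and let $a_i$ be the least degree of a polynomial outside $B$. The image of $V_{a_i}$ in $\bC[G]/B$ contains a nonzero invariant vector, represented by some $y$. For $l\ge i$ and any $m$ we have $\p_m\p_ly=\p_l\p_my=0$, so $\p_ly$ is constant. Hence $y$ is a linear form plus an element of $B$.
\end{pf}

We call such coordinates {\em adapted}. We may replace $y_i$ by any polynomial of degree $a_i$ in $y_i+\bC[y_1,\dots,y_{i-1}]$, and we may rescale $x_i$ and $y_i$. By minimality, $\bar y_i$ is not the leading form of an element of $\bC[y_1,\dots,y_{i-1}]$. Lemma \ref{lem:forms} gives $a_3\le q-1$.

Give $y_i$ the weight $a_i$, so that $\deg h\le\wt h$. Write $a=(a_1,a_2,a_3)$ and $|a|=a_1+a_2+a_3$. Since $\omega=dy_1\wedge dy_2\wedge dy_3$, the integer
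$$
k=1+|a|-q
$$
is nonnegative. If $k=0$ then the $\bar y_i$ are independent, $\deg=\wt$, and $X=\bP(1,a_1,a_2,a_3)$. Wedging $dh$ with two of the $dy_i$ gives
\begin{equation}\label{eq:shift}
\deg(\p h/\p y_i)\le\deg h+k-a_i .
\end{equation}

We use the following observation repeatedly. Let $\deg'\ge\deg$ be a second degree function. Let $\theta$ be a derivation that raises $\deg$ by at most $c$ and $\deg'$ by at most $c'$. Suppose that $\theta^\mu h$ has $\deg=\deg'=\deg'h+\mu c'$. Then
\begin{equation}\label{eq:parachute}
\deg h\ge\deg'h-\mu(c-c').
\end{equation}

\begin{lem}\label{lem:plane}
Suppose $\bar y_1,\bar y_2$ are dependent. Then $a_1\nmid a_2$, and every $h\in\bC[y_1,y_2]$ with $\deg h<\wt h$ has $\deg h\ge\lcm(a_1,a_2)-a_1$.
\end{lem}

\begin{pf}
The relation is an irreducible binomial of weight $\lcm(a_1,a_2)$, and $a_1\nmid a_2$ by minimality. Let $\mu\ge1$ be the multiplicity of this binomial in the part of $h$ of top weight. We have $\deg(dy_1\wedge dy_2)\ge\deg x_2\ge a_2$. Hence $\theta=\p/\p y_2$ raises degrees on $\bC[y_1,y_2]$ by at most $a_1-a_2$. By (\ref{eq:parachute}), $\deg h\ge\wt h-\mu a_1\ge\mu(\lcm(a_1,a_2)-a_1)$.
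\end{pf}

\subsection{The first relation}

Assume now that $\bC[\bar y]=\bC[\bar y_1,\bar y_2,\bar y_3]$ has transcendence degree two. The relations are generated by one irreducible weighted homogeneous polynomial $f$, of weight $d$. By minimality, $f$ has no linear term.

Among the polynomials whose part of top weight is $f$, choose one of least degree $e$, and call it $\Phi$. Then $\bar\Phi\notin\bC[\bar y]$. Put $j=d-e\ge1$, and let $\Phi_t$ be the homogenization of $\Phi$. The subring of $R$ generated by $t$, the $y_it^{a_i}$ and $w=\Phi t^e$ is
$$
S=\bC[t,y_1,y_2,y_3,w]/(t^jw-\Phi_t).
$$
Since $S/(t)=\bC[\bar y][w]$ is a domain, $S$ defines a degree function $\deg_S\ge\deg$.

\begin{prop}\label{prop:relation}
\begin{enumerate}
\item $j\le k$, with equality if and only if $R=S$.
\item Suppose $d-k\ge a_1$. For $m<d-k+a_1$, the number $\rho_m$ is the coefficient of $T^m$ in
$$
\frac{1-T^d}{(1-T^e)(1-T^{a_1})(1-T^{a_2})(1-T^{a_3})}.
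$$
\item If $X$ is terminal then $d\le|a|$.
\end{enumerate}
\end{prop}

\begin{pf}
Choose $i$ with $f_i=\p f/\p y_i\ne0$, and put $\theta=\p/\p y_i$. Let $y',y''$ be the other two coordinates. Their leading forms are independent.

(1) The form $dy'\wedge dy''\wedge d\Phi=\pm\theta(\Phi)\,\omega$ has degree $d-a_i+q-1$. By Lemma \ref{lem:forms} we get $j\le k$, with equality exactly when $\bar\Phi$ is transcendental over $\bC[\bar y]$. This means that $S/(t)\to\bar R$ is injective, that is, $R=S$.

(2) The derivation $\theta$ raises $\deg_S$ by at most $j-a_i$ and induces $f_i\,\p/\p w$ on $S/(t)$. Given $h$, let $\mu$ be the multiplicity of $\bar\Phi$ as a root of the leading form of $h$ in $\bC[\bar y][w]$. If $\mu=0$ then $\deg h=\deg_Sh$. In general, (\ref{eq:shift}) and (\ref{eq:parachute}) give
$$
\deg h\ge\deg_Sh-\mu(k-j).
$$
If $\mu=1$ then $\deg_Sh\ge e+a_1$, because $\bar\Phi\notin\bC[\bar y]$ and $e\ge a_1$. So $\deg h\ge d-k+a_1$. If $\mu\ge2$ then $\deg_Sh\ge\mu e$, so $\deg h\ge2(d-k)\ge d-k+a_1$. Thus $R$ and $S$ agree in the stated degrees.

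(3) Let $\mu$ be the multiplicity of $f$ in the part of $h$ of top weight. As before,
$$
\deg h\ge\wt h-\mu k\ge(1-k/d)\wt h .
$$
The valuation $u=-\wt$ is a positive integer multiple of a divisorial valuation. This divisor is exceptional over $X$, since $\wt\ne\deg$ while $\wt y_1=\deg y_1$. The log discrepancy of $u$ is $q\,u(D)-|a|$, and it exceeds $1$. Since $D$ is ample, $u(D)=\max_h\wt h/\deg h$. If $d\ge1+|a|=q+k$, we get $q\,u(D)\le q+k=1+|a|$, a contradiction.
\end{pf}

The group action bounds $k$.

\begin{prop}\label{prop:binomial}
Suppose $\bar y_1,\bar y_2$ are independent and $k>0$. Then $k\le a_3$. If moreover $k\ge a_2$ and $k>a_1$, the adapted coordinates can be chosen so that $f$ is a binomial in $y_i$ and $y_3$, where either $i=1$, or $i=2$ and $k=a_2$. In that case $a_i\nmid a_3$ and $d=\lcm(a_i,a_3)$.
\end{prop}

\begin{pf}
We have $a_1+a_2=\deg(dx_1\wedge dx_2)\le q-1$, so $k\le a_3$. For the second claim we may assume that $\bar y_1,\bar y_3$ are independent for every choice of $y_3$.

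Choose $z\in x_3+\bC[x_1]$ of least degree $c\ge a_3$. If $c=a_3$, then $z$ is a choice of $y_3$. If $c>a_3$, then $\bar z$ is a polynomial in $\bar y_1,\bar y_2$ and not a multiple of a power of $\bar y_1$. In both cases $\bar y_1,\bar z$ are independent. So
$$
a_1+c=\deg(dx_1\wedge dx_3)\le q-1=|a|-k,
$$
which gives $c=a_3$ and $k=a_2$.

We may therefore write $x_i=y_i+P_i(y_1)$ for $i=2,3$, where $P_i$ is zero or has degree greater than $a_i$. The form
$$
dx_2\wedge dx_3=dy_2\wedge dy_3+P_2'\,dy_1\wedge dy_3-P_3'\,dy_1\wedge dy_2
$$
has degree at most $q-1=a_1+a_3<a_2+a_3$. The first term has degree at most $a_2+a_3$. The other two, when nonzero, have the larger degrees $\deg P_2+a_3$ and $\deg P_3+a_2$.

So if one $P_i$ is nonzero, both are, and the top terms cancel. Then
$$
\deg\bigl(dy_1\wedge d(y_3-\lambda y_1^ly_2)\bigr)<a_1+a_3
$$
for some $\lambda\in\bC$, where $la_1=a_3-a_2$. This contradicts our assumption. Hence $P_2=P_3=0$, and $\bar y_2,\bar y_3$ are dependent. The last assertion follows from minimality.
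\end{pf}

From now on the coordinates are chosen in this way whenever the proposition applies.

\subsection{Examples and questions}

\begin{enumerate}
\item Put $y_1=x_1$, $y_2=x_2+x_1^2$, $y_3=x_3$. Translations extend to the hypersurface $t^3w=y_3^2-y_1^3+\frac32t^2y_1y_2$ in $\bP(1,2,2,3,3)$. Here $k=3>a_2$, so the case $i=1$ of Proposition \ref{prop:binomial} occurs. This threefold is singular along a curve.
\end{enumerate}

\section{Baskets}

From now on $X$ is terminal. Put $\chi(m)=\chi(X,\cO(mD))$ and $\delta=qD^3$. By Kawamata--Viehweg vanishing and Serre duality, $\chi(m)=\dim V_m$ for $m>-q$. Moreover, $R$ is Gorenstein with canonical module $R(-q)$.

\subsection{Riemann--Roch}

Reid's formula (\cite{Re}, \S10) writes $\chi(m)$ as a cubic polynomial plus one function of period $r$ for each point of index $r$ in the basket of $X$. It gives
\begin{equation}\label{eq:RR}
\chi(m)-\chi(m-q)=2+\frac{m^2\delta}{2}-\sum\frac{\overline{mb}\,(r-\overline{mb})}{2r}.
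\end{equation}
The sum is over the basket, the bar is the residue modulo $r$, and $0<b\le r/2$ is prime to $r$. Note that $b$ is normalized with respect to $D$, not $K_X$. We write a basket as a list of fractions $b/r$, and let $N$ be the least common multiple of the indices. We use three known results.

\begin{description}
\item[(A)] (\cite{Ka}, Corollary 5.2; \cite{Su}, Lemma 1.2.) The divisor $ND$ is Cartier, $q$ is prime to $N$, and $ND^3\in\bZ$. So $q$ divides the numerator of $\delta$.
\item[(B)] (\cite{LL}, Theorem 1.3.) A $\bQ$-factorial terminal Fano threefold of Picard rank one has $c_1^3<3c_1c_2$. That is,
$$q^2\delta<3\Bigl(24-\sum(r-1/r)\Bigr).$$
\item[(C)] (\cite{Pr}, Proposition 3.6.) If $q\ge9$ then, since $D$ is effective, one of the following holds:
$$
\begin{array}{c|c|c|l}
q&\text{indices}&D^3&\rho_1,\dots,\rho_7\\ \hline
9&2,4,5&1/20&0,1,1,2,2,2,3\\
11&2,3,5&1/30&0,1,1,1,2,2,2\\
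11&2,5,7&1/70&0,0,0,1,1,1,1\\
13&3,4,5&1/60&0,0,1,1,1,1,1
\end{array}
$$
\end{description}

Put $\sigma=\sum b$. Taking $m=1$ in (\ref{eq:RR}) gives
$$
\delta=2\rho_1-2+\sigma-\sum b^2/r .
$$
We have $\overline{mb}(r-\overline{mb})=mb(r-mb)+2r\sum_{l\ge1}\max(0,mb-lr)$. Hence, for $2\le m<q$,
\begin{equation}\label{eq:rho}
\rho_m=(2m-1)(\rho_1-1)+(m-1)\sigma-\sum\sum_{i=0}^{b-1}\Bigl\lfloor\frac{(m-1)b+i}{r}\Bigr\rfloor .
\end{equation}
Following Chen and Chen \cite{CC}, we unpack $b/r$ into $b$ integers with sum $r$, each equal to $\lfloor r/b\rfloor$ or $\lceil r/b\rceil$. We call them {\em orders}. Let $\nu_l$ be the number of orders equal to $l$ in the whole basket. For $m=2,3,4$ the double sum in (\ref{eq:rho}) equals $0$, $\nu_2$ and $\nu_2+\nu_3$.

Let $\langle x\rangle\in\{1,\dots,q\}$ represent $x\in\bZ/q\bZ$. For a point $b/r$ put $\kappa(i)=\max(0,\,b-\operatorname{dist}(ib,r\bZ))$ and
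$$
B(n)=\sum_{i=0}^{r-1}\kappa(i)\Bigl\langle\frac{n+i}{r}\Bigr\rangle-(q+1)\binom b2 .
$$
For $b=1$ this is simply $\langle n/r\rangle$.

\begin{lem}\label{lem:E}
For $1\le n\le q-2$ we have
\begin{equation}\tag{E$_n$}
\sum B(n)=(2\rho_1-2+\sigma)n+q(1-\rho_1)+\begin{cases}q&n=1,\\0&n>1.\end{cases}
\end{equation}
\end{lem}

\begin{pf}
Let $H(m)=\chi(m+1)-2\chi(m)+\chi(m-1)$. Then $H(-1)=1$, and $H(-n)=0$ for $2\le n\le q-2$. By Riemann--Roch, $H(m)=(m+q/2)D^3+\sum\eta(m)$, where each $\eta$ has period $r$ and mean zero. The local terms of (\ref{eq:RR}) give $\eta(m)-\eta(m-q)=b^2/r-\kappa(m)$. As $q$ is prime to $r$ and $\sum\kappa(i)=b^2$, this forces
$$
\eta(m)=\sum_{i=0}^{r-1}\kappa(i)\Bigl(\frac{\alpha_i}{r}-\frac{r-1}{2r}\Bigr),
$$
where $0\le\alpha_i<r$ and $q\alpha_i\equiv m-i \pmod r$.

For $m=-n$ we have $q\alpha_i+n+i=r\langle(n+i)/r\rangle$. Also $\sum i\kappa(i)=r\binom b2$. Therefore
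$$
q\,\eta(-n)=B(n)-\frac{qb}2+\frac{b^2}{r}\Bigl(\frac q2-n\Bigr).
$$
Summing over the basket and substituting the value of $\delta$ gives (E$_n$).
\end{pf}

\subsection{Small baskets}

\begin{lem}\label{lem:four}
Suppose $6\le q\le8$, $\rho_1=0$, $\rho_2=1$ and $\rho_3\le1$. Then one of the following holds:
$$
\begin{array}{c|c|c|l}
q&\text{basket}&D^3&\rho_3,\rho_4,\dots\\ \hline
6&3/7,\ 1/5&3/35&1,2,3\\
7&1/2,\ 1/2,\ 1/3,\ 1/5&1/15&1,2,2\\
8&3/7,\ 1/3&1/21&1,1,2,2,3
\end{array}
$$
\end{lem}

\begin{pf}
By (\ref{eq:rho}), $\sigma=4$ and $\nu_2\ge2$. The basket $\{\frac12,\frac12,\frac12,\frac1s\}$ violates (E$_2$). The other baskets with $\nu_2\ge3$ are $\{\frac25,\frac12,\frac12\}$, $\{\frac37,\frac12\}$ and $\{\frac49\}$. They have $\delta=\frac15,\frac3{14},\frac29$, against (A). So $\nu_2=2$.

The baskets $\{\frac12,\frac38\}$, $\{\frac25,\frac25\}$ and $\{\frac12,\frac25,\frac1s\}$ have $\delta=\frac38$, $\frac25$ and $\frac{7s-10}{10s}$. They also violate (A); for the first and third, note that $q$ must be $7$. Three shapes remain.

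For $\{\frac12,\frac12,\frac2r\}$ we have $q=7$ and $\delta=(r-4)/r$. So $r\ge11$, against (B).

For $\{\frac12,\frac12,\frac1s,\frac1{s'}\}$ we have $q=7$. Equation (E$_1$) reads $\langle1/s\rangle+\langle1/s'\rangle=8$, and (E$_3$) reads $\langle3/s\rangle+\langle3/s'\rangle=3$. Hence $\{s,s'\}\equiv\{3,5\}$ modulo $7$, and (B) gives $\{s,s'\}=\{3,5\}$.

For $\{\frac37,\frac1s\}$ we have $\delta=(5s-7)/7s$. So either $q=6$ and $s\equiv5\pmod 6$, or $q=8$ and $s\equiv3\pmod 8$. By (B), $s<11$.
\end{pf}

\begin{lem}\label{lem:three}
Suppose $6\le q\le8$, $\rho_1=\rho_2=0$, $\rho_4\le1$ and $\dim V_{q-1}\ge4$. Then $D^3=1/N$ and one of the following holds:
$$
\begin{array}{c|c|l}
q&\text{basket}&\rho_3,\rho_4,\dots\\ \hline
7&1/3,\ 1/6,\ 1/9&1,1,2\\
7&1/2,\ 1/6,\ 1/10&0,1,1,2\\
8&2/7,\ 1/5&1,1,1,1,2
\end{array}
$$
\end{lem}

\begin{pf}
By (\ref{eq:rho}), $\sigma=3$ and some order is at most $3$. For a single point $3/r$, positivity of $\delta$ gives $r=10$ or $11$. Then $\delta=\frac1{10}$ or $\frac2{11}$, against (A).

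Consider $\{\frac2r,\frac1s\}$. If $r=5$ then $s\ge6$, and (\ref{eq:rho}) gives $\dim V_{q-1}\le3$. If $r=7$ then $\delta=(3s-7)/7s$. So $q=8$ and $s\equiv5\pmod8$, and (B) gives $s=5$. If $r\ge9$ then $s=2$ or $3$. By (A) and (B), $q=7$ and $(r,s)=(15,2)$ or $(13,3)$. The left side of (E$_1$) is then $-3+4$ or $17+5$, instead of $15$.

For three points, (E$_1$) says that the three numbers $\langle1/r\rangle$ have sum $2q+1$. This is impossible for $q=6$. For $q=8$, the triples $(7,7,3)$ and $(7,5,5)$ violate (E$_2$) and (E$_3$) respectively. For $q=7$, so do $(6,6,3)$ and $(5,5,5)$. This leaves $(6,5,4)$, so the indices are congruent to $6,3,2$ modulo $7$. By (B) and $\delta>0$, their sum is $18$. Finally, the indices $2,3,13$ give $\dim V_6=2$.
\end{pf}

\subsection{Examples and questions}

\begin{enumerate}
\item The space $\bP(1,3,4,5)$ has $q=13$ and basket $\{\frac13,\frac14,\frac15\}$. Equation (E$_1$) reads $9+10+8=1+2\cdot13$.
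\end{enumerate}

\section{Relations}

The goal of this section is the following.

\begin{theo}\label{theo:hyper}
Let $X$ be terminal, with $k>0$. Then, in suitable adapted coordinates, $\bC[\bar y]$ has transcendence degree two and $j=k$. Thus $X$ is the hypersurface $t^kw=\Phi_t$ in $\bP(1,a_1,a_2,a_3,d-k)$.
\end{theo}

One set of weights occurs in both halves of the proof, so we treat it first.

\begin{lem}\label{lem:233}
If $a=(2,3,3)$, $q\ge6$ and $\bC[\bar y]$ has transcendence degree two, then $j=k$.
\end{lem}

\begin{pf}
Suppose $j<k=9-q$. Then $q=6$ or $7$. As $f$ is irreducible of weight at most $8$, we have $d=6$. So $e=5$, or else $e=4$ and $q=6$. Proposition \ref{prop:relation} gives $\rho_2=1$, $\rho_3=2$, and $\rho_4=1$ or $2$ respectively. Hence $\sigma=4$, $\nu_2=1$, and $\nu_3=3$ or $2$.

If $\nu_3=3$, the basket is $\{\frac12,\frac13,\frac13,\frac13\}$, $\{\frac25,\frac13,\frac13\}$, $\{\frac38,\frac13\}$ or $\{\frac4{11}\}$, with $\delta=\frac12,\frac8{15},\frac{13}{24},\frac6{11}$. Only the last satisfies (A), with $q=6$. There $B(1)=20$, while (E$_1$) requires $14$.

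If $\nu_3=2$, the indices are prime to $6$, so the basket is $\{\frac25,\frac27\}$. Then $\delta=\frac{22}{35}$, against (A).
\end{pf}

\subsection{Independent leading forms}

Suppose $\bar y_1,\bar y_2$ are independent. Then $f$ involves $y_3$, so $d\ge a_1+a_3$. As $k\le a_3$, Proposition \ref{prop:relation}(2) applies. We also have $q\ge1+a_1+a_2$. Since $\deg=\wt$ on $\bC[y_1,y_2]$, the numbers $\rho_m$ determine $a$. We assume $j<k$, so that $k\ge2$, and derive a contradiction.

First we show that $a_2\le a_1+1$. If $q\ge9$, the rows of (C) give $a=(2,3,4)$, $(2,3,5)$, $(4,5,6)$, $(3,4,5)$, with $k=1,0,5,0$. So $a=(4,5,6)$. If $q\le8$ then $a_1\le3$, and we argue as follows.
\begin{itemize}
\item If $a_1=3$ then $\sigma=3$ and $\rho_3\le1$, so $a_2=4$.
\item If $a_1=2$ then $a_2\le3$, by Lemma \ref{lem:four}.
\item If $a_1=1$ and $a_2\ge3$, then $\rho_1=\rho_2=\sigma=1$. Equation (E$_1$) reads $\langle1/r\rangle=q+1$, which is absurd.
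\end{itemize}
Consequently, whenever $k>a_1$, the relation $f$ is a binomial in $y_i,y_3$ as in Proposition \ref{prop:binomial}, and $\lcm(a_i,a_3)\le|a|$. We go through the possible weights.

\medskip
{\em Case $a_1=1$.} Here $i=2$ and $k=a_2=2$. So $a=(1,2,3)$, $q=5$, $d=6$ and $e=5$. Then $\rho_m=m$ for $1\le m\le4$, which gives $\sigma=2$ and $\nu_2=\nu_3=1$. Hence $\delta=\frac76$ or $\frac65$, against (A).

\medskip
{\em Case $a=(2,2,2)$.} Here $k=2$, $q=5$, and $e=3$ or $5$. Then $\rho_2=3$ and $\rho_3\le1$, so $\sigma=\nu_2=6$. Hence $\delta=1$, against (A).

\medskip
{\em Case $a_1=a_2=2<a_3$.} Here $\sigma=5$ and $\rho_3=5-\nu_2$. If $\nu_2=5$ then $\delta=\frac12$, against (A). So $a_3=3$, $d=6$, and $q=5$ or $6$. As $e\ge4$, we get $\rho_3=1$ and $\nu_2=4$.

The basket is then one of two kinds. The first consists of four points $\frac12$ and one point $\frac1s$. It forces $q=5$, and (E$_2$) reads $4+\langle2/s\rangle=11$, which is impossible. The second consists of one point $\frac b{2b+1}$, with $2\le b\le5$, and $5-b$ points $\frac12$. It has $\delta=\frac{3b+1}{4b+2}$, and (A) leaves only $b=3$, $q=5$. The left side of (E$_1$) is then $12+3+3$, instead of $13$.

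\medskip
{\em Case $a_1=2$, $a_2=3$.} By Lemma \ref{lem:233} we have $a_3\ge4$, so Lemma \ref{lem:four} applies. If $q=6$ or $7$, then $a_3=4$ and $k>a_1$. But $a_1\mid a_3$ and $\lcm(a_2,a_3)>|a|$. If $q=8$, then $a_3=5$ and $k=3$, so $i=1$, $d=10$ and $e\ge8$. Proposition \ref{prop:relation} gives $\rho_7=2$, instead of $3$.

\medskip
{\em Case $a_1=3$, $a_2=4$.} Here $q=8$ and $k=a_3>a_1$. If $i=1$ then $d=3a_3>|a|$. If $i=2$ then $a_3=k=a_2$, contrary to $a_2\nmid a_3$.

\medskip
{\em Case $a=(4,5,6)$.} Here $k=5$, $i=1$, $d=12$ and $e\ge8$. Proposition \ref{prop:relation} gives $\rho_7=0$, instead of $1$.

\subsection{Dependent leading forms}

Suppose now that $\bar y_1,\bar y_2$ are dependent, so that $2\le a_1<a_2$. When $a_2=a_1+1$ we put $\tau=\bar y_2/\bar y_1$, and rescale so that $\bar y_1=\tau^{a_1}$ and $\bar y_2=\tau^{a_1+1}$. Then $\tau$ is a $G$-invariant section of $\cO(D)$ on the normalization of $D$. Its divisor has degree $D^3$.

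\begin{lem}\label{lem:curve}
Suppose $a_2=a_1+1$. The following cases do not occur:
\begin{enumerate}
\item $a_1=2$, $q=8$, indices $3,7$, and $D^3=1/21$;
\item $a_1=2$, $q=7$, indices $2,2,3,5$, and $D^3=1/15$;
\item $a_1=4$, $q=11$, indices $2,5,7$, and $D^3=1/70$.
\end{enumerate}
\end{lem}

\begin{pf}
The ring $\Lambda=\bar R/(\bar y_1)$ is Gorenstein of dimension two, with canonical module $\Lambda(1+a_1-q)$. It vanishes in degrees $1,\dots,a_1$, and $\bar y_2$ is a nonzero nilpotent in it. Let $\fp$ be a minimal prime and put $E=\Proj\Lambda/\fp$. The cycle of $\Lambda$ is $a_1$ times the image of the divisor of $\tau$. So $D\cdot E\le D^3$. If equality holds, then $\fp$ is the only minimal prime and $\Lambda_\fp$ has length $a_1$.

Put $\chi_m=\chi(E,\cO_E(m))$. The canonical module of $\Lambda/\fp$ is $(0:\fp)(1+a_1-q)$. By duality we have $\chi_0=1$, $\chi_m\ge0$ for $m>0$, and
$$
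\chi_{-n}=-\dim(0:\fp)_{n+1+a_1-q}\qquad(n>0).
$$
Let $n_0$ be the least $n>0$ with $\chi_{-n}\ne0$. Since $1\notin(0:\fp)$, we have $n_0\ge q$.

Multiply by a section of degree $\equiv1\pmod N$ that is nonzero on $E$. The cokernel is supported at finitely many points, and $\chi_{m+N}-\chi_m$ is constant. It follows that $\chi_{m+1}-\chi_m$ is a sum of periodic functions whose periods are the indices. Hence $\sum_{m\ge0}\chi_mT^m=P(T)/Q(T)$, where $Q$ is respectively
\begin{gather*}
(1-T^3)(1-T^7),\qquad(1+T)(1-T^3)(1-T^5),\\
(1+T)(1-T^5)(1-T^7).
\end{gather*}
This rational function equals $-\sum_{n>0}\chi_{-n}T^{-n}$, and $Q$ has degree $q+2$. So the polynomial $P$ has degree $q+2-n_0\le2$.

In case (1), $P=1+\chi_1T+\chi_2T^2$ and $D\cdot E=P(1)/21$. In cases (2) and (3), $P=1+(1+\chi_1)T+(\chi_1+\chi_2)T^2$, and $D\cdot E$ is $P(1)/30$ and $P(1)/70$ respectively. Case (3) contradicts $D\cdot E\le D^3$.

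In cases (1) and (2) we get $D\cdot E=D^3$ and $\chi_1=\chi_2=0$, so $n_0>q$. But now $\Lambda_\fp$ has length two, and $\Lambda$ has no embedded primes. So $\fp^2=0$ and $\bar y_2\in(0:\fp)_3$. This gives $n_0=q$, a contradiction.
\end{pf}

\begin{prop}
Theorem \ref{theo:hyper} holds if $\bar y_1,\bar y_2$ are dependent and $a_1\ge3$.
\end{prop}

\begin{pf}
We have $q\ge5$ and $\sigma=3$. By Lemma \ref{lem:plane}, every element of $\bC[y_1,y_2]$ of degree at most $7$ has $\deg=\wt$.

If $\rho_4\ge2$, then (\ref{eq:rho}) gives $\nu_2=0$ and $\rho_3=1$, so $a=(3,4,4)$. By minimality $\bar y_3$ is independent of $\bar y_1$. Then $d=12>|a|$, which is impossible.

So $\rho_4\le1$, $a_3\ge5$ and $q\ge6$. We apply (C) and Lemma \ref{lem:three}. The case $q=13$ has $k=0$, and $q=11$ is excluded by Lemma \ref{lem:curve}. There remain $a=(3,4,5)$ with $q=7$ or $8$, and $a=(4,5,6)$ with $q=7$. In all three cases $D^3=1/N$.

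Suppose $\bar y_3$ is independent of $\bar y_1$. Then $d=\lcm(a_1,a_2)\le|a|$, so $a=(3,4,5)$, $d=12$ and $k=13-q$. If $j<k$ then $e\ge q$. Proposition \ref{prop:relation} gives $\rho_5=1$ when $q=7$, and $\rho_7=1$ when $q=8$. Both contradict Lemma \ref{lem:three}. So $j=k$.

It remains to exclude the case $\bar y_3=\tau^{a_1+2}$. Every curve on $X$ has degree at least $1/N$. So the divisor of $\tau$ is prime and maps birationally onto a curve $E\subset D$. The normalization of $\cO_{D,E}$ is therefore a discrete valuation ring with the same residue field, in which $\tau$ has value $1$.

The ring $\cO_{D,E}$ has elements of values $a_1,a_1+1,a_1+2$. Its maximal ideal has two generators, because $X$ is smooth at the generic point of $E$. Hence it has an element of positive value less than $a_1$. It follows that it takes all values $\ge2$ if $a_1=3$, and all values $\ge4$ if $a_1=4$. It then contains every element of such a value. Away from $E$, the section $\tau=\bar y_2/\bar y_1$ is regular. As $\bar R$ is Cohen--Macaulay, we get $\tau^2\in\bar R$ if $a_1=3$, and $\tau^7\in\bar R$ if $a_1=4$. The first contradicts $\rho_2=0$.

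So $a=(4,5,6)$ and $q=7$. Linear forms have degree at most $6$, so we may take $y_i=x_i$. As $\dim V_6=5$, we have $V_6=\langle1,x_1,x_2,x_3,h\rangle$. The group $G$ is unipotent, so the $\p_ih$ are affine linear and $h$ is quadratic. The only relation among the leading forms of the quadratic monomials is $\bar x_2^2=\bar x_1\bar x_3$. Hence the quadratic part of $h$ has rank three, and every quadratic polynomial in $V_7$ lies in $V_6$.

Choose $z\in V_7$ with $\bar z=\tau^7$. As $\tau$ is invariant, $\p_iz\in V_6$ for all $i$. So $z$ is at most cubic, and all partial derivatives of its cubic part are proportional to a form of rank three. This cubic part must vanish. Then $z\in V_6$, a contradiction.
\end{pf}

\begin{prop}
Theorem \ref{theo:hyper} holds if $\bar y_1,\bar y_2$ are dependent and $a_1=2$.
\end{prop}

\begin{pf}
As $a_2$ is odd, $a_3$ lies in the semigroup generated by $a_1$ and $a_2$. By minimality, $\bar y_3$ is independent of $\bar y_1$ for every choice of $y_3$.

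Choose $z\in x_3+\bC[x_1]$ of least degree $c$, so that $a_3\le c\le q-1$. If $\bar z$ is independent of $\bar y_1$, then $2+c\le q-1$. Otherwise $c$ is odd and $c>a_3$. In both cases $q\ge a_3+2$ and $q\ge6$. By (C) and Lemma \ref{lem:four} we have $\rho_3\ge1$. So $a_2=3$ and $f=y_2^2-y_1^3$.

Assume $j<k$. Then $a_3\ge4$ by Lemma \ref{lem:233}. Lemmas \ref{lem:four} and \ref{lem:curve} and (C) leave $q=6$, $9$ or $11$.

Choose $w_0\in\bC[y_1,y_2]$ with part of top weight $f$ and of least degree $e_0$. Then $j\ge6-e_0$, and $e_0=4$ or $5$ by Lemma \ref{lem:plane}. The form $\bar w_0$ is independent of $\bar y_1$, since otherwise it would be a multiple of a monomial in $\bar y_1,\bar y_2$. Hence $\deg(dy_1\wedge dy_2)=e_0-1$, and the leading forms of $\bC[y_1,y_2]$ make up the ring $\bC[\bar y_1,\bar y_2,\bar w_0]$. In degrees $4,5,6$ this ring has dimensions $2,1,2$ if $e_0=4$, and $1,2,1$ if $e_0=5$.

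We compare with (C). For $q=11$ we get $e_0=5$, $a_3=6$ and $k=1$. For $q=9$ we get $(e_0,a_3,k)=(5,4,1)$ or $(4,5,2)$. Each of these contradicts $j<k$.

Finally let $q=6$. Then $a_3=4$. As $\rho_4=2$, we have $e_0=5$, and we may take $w_0=y_2^2-y_1^3$. Put
$$
U=V_5\cap\bC[y_1,y_2]=\langle1,\,y_1,\,y_2,\,y_1^2,\,y_1y_2,\,w_0\rangle .
$$
Every linear form involving $x_3$ has degree $5$. Indeed, otherwise it would be a choice of $y_3$, and $dx_1\wedge dx_3$ would have degree $6$. Parts (2) and (3) of Lemma \ref{lem:forms} now give $\deg x_2=4$. So we may assume that, on $\bC[y_1,y_2]$,
$$
\p_1=\frac\p{\p y_1}+\beta y_1\frac\p{\p y_2}\quad(\beta\ne0),\qquad\p_2=\frac\p{\p y_2}.
$$

The space $W=U+\bC x_3$ is $G$-stable of dimension $7$, while $\dim V_5=8$. Take $h\in V_5\setminus W$. Then $\p_ih\in W$ for all $i$. It follows that
$$
h=\lambda x_3^2+x_3L+g,
$$
where $L$ is affine linear in $x_1,x_2$, and $g\in\bC[y_1,y_2]$ has $\p_1g,\p_2g\in U$. From $\p_3h\cdot\omega=dx_1\wedge dx_2\wedge dh$ we get $\deg\p_3h\le4$. So $\lambda=0$.

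The condition $\p_2g\in U$ gives, modulo $U$,
$$
g\equiv c_2y_1^2y_2+c_3y_1y_2^2+c_4\bigl(\tfrac13y_2^3-y_1^3y_2\bigr)+P(y_1).
$$
The coefficients of $y_1y_2^2$ and $y_1^2y_2$ in $\p_1g$ must vanish, so $c_4=c_3=0$. The remaining terms determine $P$. Thus, modulo $W$,
$$
h\equiv l_2x_2x_3+c_2\bigl(y_1^2y_2-\tfrac\beta4y_1^4\bigr)+l_1x_1x_3+c_1y_1^3 .
$$
The four terms, when nonzero, have degrees $9,8,7,6$. As $\deg h\le5$, they all vanish. So $h\in W$, a contradiction.
\end{pf}

This completes the proof of Theorem \ref{theo:hyper}.

\subsection{Examples and questions}

\begin{enumerate}
\item Dependent leading forms do occur. They do so on the terminal hypersurface $tw=y_2^2+y_1^3$ in $\bP(1,2,3,4,5)$, whose boundary is not normal.
\item Can Theorem \ref{theo:hyper} be proved without the numerical results (B) and (C)?
\end{enumerate}

\section{Hypersurfaces}

Consider the following hypersurfaces. The weights are those of $t,y_1,y_2,y_3,w$, in this order.
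$$
\begin{array}{r|l|l|c}
&\text{ambient space}&\text{equation}&q\\ \hline
1&\bP(1,1,1,1,1)&tw=y_1y_2+y_3^2&3\\
2&\bP(1,1,1,1,2)&tw=\text{an irreducible cubic form in }y_1,y_2,y_3&3\\
3&\bP(1,1,1,2,3)&tw=y_3^2+g(y_1,y_2),\ g\text{ a quartic, not a square}&4\\
4&\bP(1,1,2,2,3)&tw=y_2y_3+y_1^4\ \text{ or }\ tw=y_2^2+y_1^2y_3&5\\
5&\bP(1,1,2,3,5)&tw=y_3^2+y_2^3+\lambda y_1^4y_2+\mu y_1^6,\ \ \lambda,\mu\in\bC&6\\
6&\bP(1,2,2,3,5)&tw=y_3^2+g(y_1,y_2),\ g\text{ a nonzero cubic}&7\\
7&\bP(1,2,3,3,5)&tw=y_1^3+y_2y_3\ \text{ or }\ tw=y_1^3+y_2^2&8\\
8&\bP(1,2,3,4,5)&tw=y_2^2+y_1y_3\ \text{ or }\ tw=y_2^2+y_1^3&9\\
9&\bP(1,1,2,3,4)&t^2w=y_3^2+y_2^3+ty_1^3(y_1^2+\epsilon y_2),\ \ \epsilon\in\{0,1\}&5\\
10&\bP(1,2,3,3,4)&t^2w=y_1^3+y_2y_3&7
\end{array}
$$

\begin{prop}\label{prop:list}
Every terminal $X$ with $k>0$ is isomorphic to one of these hypersurfaces. Conversely, each of them is a terminal $G$-variety with irreducible boundary $t=0$.
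\end{prop}

At a point with stabilizer $\mu_r$ on the affine cone, $X$ is the quotient of a slice $Y$ by $\mu_r$, and $Y$ is the index one cover. We recall what we need from the classification of terminal points (\cite{Mori}, \cite{KSB}, \cite{Re}). If the point is terminal and $r>1$, the action is free outside the origin, and one of the following holds.
\begin{description}
\item[(T1)] $Y$ is smooth, the weights are prime to $r$, and two of them have sum zero modulo $r$.
\item[(T2)] $Y\subset\bA^4$ is singular with an invariant equation. The weights are $(c,-c,c',0)$, with $c,c'$ prime to $r$. If $r>3$, the quadratic part of the equation has rank at least two.
\item[(T3)] $Y\subset\bA^4$ is singular, $r=4$, the weights are $\pm(1,3,1,2)$, and the equation has weight $2$.
\end{description}
Conversely, (T1) is terminal. So is an isolated singularity $uv=\varphi(z,z')$ with $r=1$ or with the weights of (T2). So is an isolated singularity $u^2+v^2=\varphi(z,z')$ with the weights of (T3). In both cases the action must be free outside the origin.

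By the $w$-point, or the $y_i$-point, we mean the point where all other coordinates vanish.

\medskip
\begin{pf}
We use the equation of Theorem \ref{theo:hyper}, and first show that $e\ge a_3$. This is clear from minimality if $\Phi$ involves $y_3$. Otherwise $\bar y_1,\bar y_2$ are dependent. The $y_3$-point then lies on $X$, and its cover is singular and contains the $w$-axis. So $a_3\nmid e$. By (T2) and (T3), either $a_2=a_3$ or $a=(2,3,4)$. Lemma \ref{lem:plane} gives $e\ge\lcm(a_1,a_2)-a_1\ge a_3$ in both cases.

\medskip
{\em The case $k=1$.} We may take $\Phi=f$. If $e=1$ we get the quadric. Otherwise the $w$-point has type $\frac1e(a_1,a_2,a_3)$. By (T1), $a$ is a permutation of $(\alpha,\beta,\gamma)$, with $\alpha,\beta$ coprime, $\alpha+\beta=e$ and $\gamma<e$. So $d=\alpha+\beta+1$.

Suppose $\beta\nmid d$. The coordinate point of weight $\beta$ lies on $X$. Its cover has weights $(1,\alpha,\alpha,\gamma)$ and an equation of weight $\alpha+1\not\equiv0\pmod\beta$. This is not (T2). Nor is it (T3), which would force $\alpha\equiv1\pmod 4$. So the cover is smooth, and the point has type $\frac1\beta(1,\alpha,\alpha)$. Now (T1) gives $\beta\mid\alpha+1$ or $\beta=2$, and in both cases $\beta\mid d$.

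Hence $\beta\mid\alpha+1$, and by symmetry $\alpha\mid\beta+1$. So $\{\alpha,\beta\}$ is $\{1,1\}$, $\{1,2\}$ or $\{2,3\}$. This gives the weights of rows 2--8. In each row the $w$-point is terminal. The other singular points lie on the curve $t=w=f=0$. There the cover is $tw=f$, an isolated singularity since $f$ is reduced. Only the points with nontrivial stabilizer need to be checked.

In row 3, if $y_3^2$ does not occur in $f$, the $y_3$-point has a singular cover with weights $(1,1,1,1)$ modulo $2$. It is not terminal. The same happens at the $y_2$-point in row 5 if $y_2^3$ does not occur. If $y_3^2$ does not occur in row 5, the $y_3$-point has a singular cover with weights $(1,2,1,2)$ modulo $3$, again not terminal. When these monomials do occur, the curve has no point with nontrivial stabilizer.

In rows 4, 6 and 7, the stabilizers on the curve are $\mu_2$, $\mu_2$ and $\mu_3$. The weights are $(1,-1,c',0)$, so these points are terminal. In row 8, the equation $tw=y_2^2+y_1y_3$ gives points $\frac12(1,1,1)$ and $\frac14(1,1,3)$. The equation $tw=y_2^2+y_1^3$ gives a terminal point of type (T3). In every row, the irreducible polynomials $f$ that remain have the listed forms after a graded change of variables.

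\medskip
{\em The case $k\ge2$.} Here $e>1$, because $e=1$ gives $a=(1,1,1)$ and $k\le1$. The cover of the $w$-point is the singular hypersurface $t^k=\Phi_t$, with weights $(1,a_1,a_2,a_3)$ modulo $e$.

Suppose it is of type (T2). Then $a_3=e$, while $a_1,a_2$ are smaller than $e$ and prime to it. Also $e\mid d$ and $e<d\le|a|<3e$. So $d=2e$ and $k=e>a_2$. The action is free, so $f$ contains $y_3^2$, and $\bar y_1,\bar y_2$ are independent. By Proposition \ref{prop:binomial}, $f$ is a binomial in $y_1,y_3$. Hence $a_1=2$ and $e$ is odd. The quadratic part of the equation of the cover is $y_3^2$, so $e=3$ and $a=(2,2,3)$. But then the equation of $X$ lies in $(t,y_1,y_3)^2$, and $X$ is singular along a curve.

So the $w$-point is of type (T3). Then $e=4$, $d=6$, $k=2$, and $a=(1,2,3)$ or $(2,3,3)$.

If $a=(1,2,3)$, Proposition \ref{prop:binomial} gives $f=y_3^2+y_2^3$ after rescaling. Complete the square and the cube, and absorb multiples of $t^2$ into $w$. The equation becomes
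$$
t^2w=y_3^2+y_2^3+ty_1^3(c_0y_1^2+c_1y_2).
$$
If $c_0=0$, it lies in $(t,y_2,y_3)^2$. So $c_0\ne0$, and rescaling gives row 9.

If $a=(2,3,3)$, the equation is $t^2w=y_1^3+Q(y_2,y_3)+ty_1L(y_2,y_3)$, with $Q\ne0$ quadratic and $L$ linear. If $Q=y_2^2$, it lies in $(t,y_1,y_2)^2$. So $Q$ has rank two. We can then remove $L$, which gives row 10.

In rows 9 and 10 the affine cone is singular only along the $w$-axis. Completing the square in $t$ shows that the $w$-point is terminal of type (T3). The only other points with nontrivial stabilizer are two points $\frac13(1,2,1)$ in row 10.

\medskip
Finally, in every row the substitution $y_i\mapsto y_i+s_it^{a_i}$ changes the right side of the equation by a multiple of $t^k$. So it extends to an action of $G$ with dense orbit $t\ne0$. The boundary is irreducible because $f$ is.
\end{pf}

\subsection{Examples and questions}

\begin{enumerate}
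\item No member of rows 9 and 10 is quasi-smooth: each has a point of type $cAx/4$. So these two families are missed if one allows only quotient singularities.
\end{enumerate}

\section{Threefolds}

\begin{theo}\label{theo:main}
A projective threefold with terminal singularities admits a $\bG_a^3$-structure with irreducible boundary if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item $\bP^3$, $\bP(1,1,1,2)$, $\bP(1,1,2,3)$, $\bP(1,2,3,5)$ or $\bP(1,3,4,5)$;
\item a hypersurface in one of the rows 1--10 of the table in section 5.
\end{enumerate}
\end{theo}

\begin{pf}
If $k=0$ then $X=\bP(1,a_1,a_2,a_3)$, and translations act on every such space. By the classification of toric terminal Fano threefolds of Picard rank one (see \cite{Pr}, Proposition 1.3), the terminal ones are the five listed. If $k>0$, apply Proposition \ref{prop:list}.
\end{pf}

The only smooth varieties in the list are $\bP^3$ and $Q_3$. The quadric has a unique $\bG_a^3$-structure (\cite{HT}, Theorem 6.1). We now describe the structures on all the others.

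\begin{theo}\label{theo:structures}
Let $X\ne Q_3$ be as in Theorem \ref{theo:main}, and put $l=\lfloor a_2/a_1\rfloor+1$. Up to equivalence, the $\bG_a^3$-structures on $X$ are exactly the translations of $x_1,x_2,x_3$, where
$$
y_1=x_1,\qquad y_2=x_2+\alpha x_1^l,\qquad y_3=x_3+P,\qquad\alpha\in\{0,1\},
$$
and the following conditions hold.
\begin{enumerate}
\item If $\alpha=0$, then $P$ is a linear combination of those monomials in $x_1,x_2$ of weight $>a_3$ whose partial derivatives have weight $\le a_3$.
\item If $\alpha=1$, then $P$ is a linear combination of the following:
$$
\begin{array}{l|l}
a&\\ \hline
(1,1,1),\ (2,2,3),\ (2,3,3),\ (3,4,5)&3y_1y_2-2y_1^3\\
(1,1,2)&y_1^3,\quad 2y_1^2y_2-y_1^4\\
(1,2,2)&4y_1y_2-3y_1^4\\
(1,2,3)&y_1^4,\quad 5y_1^2y_2-3y_1^5,\quad x_2^2\\
(2,3,4)&x_1^3,\quad x_1x_2,\quad x_2^2\\
(2,3,5)&y_1^3,\quad y_2^2,\quad 2y_1^2y_2-y_1^4
\end{array}
$$
\item If $X$ is a hypersurface, it is presented by any equation $t^kw=\Phi_t$, not necessarily in normal form, such that $\p_1\Phi$ and $\p_2\Phi$ have weight $\le d-k$.
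\end{enumerate}
Two structures are equivalent if and only if a linear substitution in the $x_i$ carries one filtration $(V_m)$ to the other.
\end{theo}

\begin{pf}
The class group of $X$ is $\bZ$, so every structure has irreducible boundary. Its ring $R$ is the Cox ring of $X$, which determines $a$, $d$ and $k$. By Theorem \ref{theo:hyper}, $R$ is generated by $t$, the $y_i$ and possibly $w$. In rows 2--10 we have $e>a_3$. So $V_m$ consists of the polynomials of weight $\le m$ for $m\le a_3$, and $V_e$ is spanned by $\Phi$ and the polynomials of weight $\le e$.

Translations are unipotent. Hence they preserve $R$ exactly when $\wt\p_my_i\le a_i$ and $\wt\p_m\Phi\le e$ for all $i,m$. The condition on $\p_3\Phi$ is automatic, since $k\le a_3$.

In $y_i-x_i$, terms of weight $\le a_i$ can be absorbed into $y_i$, and linear terms into $x_i$. This gives the form of $y_2$, after rescaling, and it gives (1). For $\alpha=1$, on $\bC[y_1,y_2]$ we have
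$$
\p_2=\frac{\p}{\p y_2},\qquad\p_1=\frac{\p}{\p y_1}+ly_1^{l-1}\frac{\p}{\p y_2}.
$$
The condition $\wt\p_2P\le a_3$ leaves finitely many monomials divisible by $y_2$, together with a polynomial in $y_1$. Cancelling the terms of weight $>a_3$ in $\p_1P$ gives the table in (2).

The last statement holds because the filtration is invariant under translations and determines $X$ with its action.
\end{pf}

\begin{coro}
A threefold in Theorem \ref{theo:main} has a unique $\bG_a^3$-structure if and only if it lies in row 1, 2 or 10.
\end{coro}

\begin{pf}
In row 2, the parts of $\p_1,\p_2$ that preserve weight are nilpotent linear vector fields annihilating $f$. An irreducible plane cubic has no such nonzero field. So the $y_i$ are affine linear in the $x_i$. The structure is then determined by $f$ up to a linear substitution, and this in turn is determined by $X$.

In row 10, the parts of $\p_m\Phi$ of weights $6$ and $5$ must vanish. As $Q(y_2,y_3)$ has rank two, this forces the $\p_my_i$ to be constant. A linear substitution then brings $\Phi$ to normal form, modulo terms of weight at most $4$.

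For the remaining varieties take $\alpha=0$. If $P=0$, then $V_{a_3}$ contains all linear forms. This fails for any nonzero $P$ as in Theorem \ref{theo:structures}(1). Such a $P$ exists on the weighted projective spaces. In rows 5, 6, 7 and 8 we may take $P=x_2^2$, $x_1^2$, $x_1^2$ and $x_1x_2$ respectively.

In rows 3, 4 and 9 take $P=0$. Consider, respectively, the following properties: $f$ has a term linear in $y_3$; $f$ contains $y_1^4$; $\Phi$ contains $y_1^2y_3$. Each is invariant under equivalence. Each can be switched on or off without changing $X$, by adding multiples of $y_1^2$ to $y_3$ in $\Phi$, and in row 4 also to $y_2$.
\end{pf}

\subsection{Examples and questions}

\begin{enumerate}
\item The space $\bP(1,1,1,2)$ has exactly seven structures. For $\alpha=0$ they correspond to the four classes of binary cubic forms $P$. For $\alpha=1$ they are given by $P=0$, $y_1^3$ and $2y_1^2y_2-y_1^4$.
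\item The structures on $\bP(1,1,2,3)$ have moduli. Take $\alpha=0$ and $P=x_2^2+\lambda x_1^2x_2+x_1^4$. An equivalence acts on $P$, modulo terms of weight at most $3$, only through rescalings of the $x_i$. So $\lambda^2$ is an invariant.
\item Theorem \ref{theo:structures} lists all structures, but with repetitions. We have not counted the equivalence classes on every variety.
\item Which terminal Mori fibre spaces over a curve or a surface are $\bG_a^3$-varieties? What replaces Theorem \ref{theo:hyper} for canonical singularities?
\end{enumerate}

\end{document}
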